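\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\var}{\operatorname{var}}

\title[The reflected stochastic wave equation]{The stochastic wave equation with multiplicative white noise and reflection at an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

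\begin{document}

\begin{abstract}
We construct global martingale solutions of the undamped one-dimensional wave equation with multiplicative space-time white noise and reflection at a flat obstacle. The initial state may be any state of locally finite energy strictly above the obstacle. The coefficients are bounded and continuous, and the noise coefficient is nonzero along the initial profile. The impacts obey Newton's law, in integrated form, with any prescribed restitution coefficient. If the initial profile touches the obstacle on a set of positive measure and the noise is active there, no solution exists. The proof bounds the reaction of the obstacle by the integral of the noise over staircases whose corners are record points of the stochastic convolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a space-time white noise on $(0,\infty)\times\R$. This paper is about the existence of a continuous random field $u$ and a random measure $\eta$ such that
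\begin{equation}\label{eq}
\begin{gathered}
\partial_t^2u=\partial_x^2u+b(u)+\sigma(u)\dot W+\eta,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1,\\
u\ge0,\qquad \eta\ge0,\qquad \int u\,d\eta=0.
\end{gathered}
\end{equation}
The field $u$ is the height of a randomly forced string above a rigid floor, and $\eta$ is the reaction of the floor. As for a bouncing ball, \eqref{eq} has to be supplemented by an impact law with a restitution coefficient $e\in[0,1]$.

The parabolic version of \eqref{eq} is well understood. Nualart and Pardoux \cite{NP} solved it for additive noise, Donati-Martin and Pardoux \cite{DP} proved existence for multiplicative noise, and Xu and Zhang \cite{XZ} proved uniqueness in that case. The theory rests on the comparison principle, which the wave equation lacks.

The deterministic string with an obstacle was studied by Amerio and Prouse \cite{AP} and by Schatzman \cite{Sch}. For a flat obstacle, elastic impacts and no forcing, Bamberger and Schatzman \cite{BS} expressed the solution through the free wave; see also Fern\'andez-Real and Figalli \cite{FF}. Bonafini, Novaga and Orlandi \cite{BNO} treat a weaker notion of solution by a variational scheme. These works use the energy of the string or the absence of forcing. Under white noise the energy is infinite at every positive time. On the stochastic side, Kim \cite{Kim} considered a unilateral condition at the boundary, and Lin and Mueller \cite{LM} studied whether a singular repulsive drift keeps the solution away from zero. We know of no published existence result for \eqref{eq}, even for $b=0$ and $\sigma=1$.

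We prove that \eqref{eq} has a global martingale solution for every $e\in[0,1]$ and all data of locally finite energy with $u_0>0$, provided $b$ and $\sigma$ are bounded and continuous and $\sigma\circ u_0$ does not vanish (Theorem \ref{main}). No damping or invariant measure is used. The condition $u_0>0$ cannot be relaxed to $u_0\ge0$: in contrast with the parabolic case, there is no solution if $\sigma(0)\neq0$ and $u_0$ vanishes on a set of positive measure (Theorem \ref{nonex}). We do not prove uniqueness.

The difficulty is to bound $\eta$. Let $D$ be the union of the backward light cones of finitely many contact points. The inclusion-exclusion formula and the sign of $u$ bound $\eta(D)$, up to boundary terms, by the integral of the forcing over $D$. In characteristic coordinates $D$ is a staircase, and by a theorem of Dudley \cite{Dud} white noise is almost surely unbounded on the class of all staircases. However, each contact point is a \emph{record} of the stochastic convolution, that is, a minimum over its own backward cone. We show that records are sparse along all spacelike curves at once, and that the noise is bounded on staircases with such sparse corners.

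Several ingredients are classical. The approximation is a variant, on the characteristic lattice, of the scheme of Paoli and Schatzman \cite{PS} for impact problems. The bound on staircases uses Young's argument of deleting partition points \cite{You}, and the passage to the limit is Skorokhod's compactness method.

The paper is laid out as follows. Section \ref{prelim} contains the deterministic estimates. In Section \ref{results} we define solutions and the impact law, state the main theorem and prove the non-existence result. The main theorem is proved in Section \ref{proofmain}. The Appendix shows, for additive noise, that the impact law distinguishes the values of $e$.

\medskip
\noindent\textbf{Notation.} We write $r^-=\max(-r,0)$. A point $(t,x)$ is also written $z=(p,q)$, with $p=t+x$ and $q=t-x$, so that $dt\,dx=\frac12dp\,dq$. We put $|z|=\max(|p|,|q|)$. The relation $z\le z'$ means $p\le p'$ and $q\le q'$, and $z\ll z'$ means that both inequalities are strict. Let
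\[
\HH=\{t\ge0\},\qquad \Delta(z)=\{y\in\HH:y\le z\},\qquad S_R=\{|z|\le R\},\qquad T_R=S_R\cap\HH,
\]
where $R$ is always a positive integer. A \emph{rectangle} is a product $Q=I\times J$, in the coordinates $(p,q)$, of bounded intervals open on the left and closed on the right, and $|Q|=|I||J|$. The $\ell$\emph{-squares} are the rectangles $(i\ell,i\ell+\ell]\times(j\ell,j\ell+\ell]$ with $i,j\in\mathbb Z$.

\section{Preliminaries}\label{prelim}

\subsection{Increments over staircases}
Let $F$ be a function on the plane and $Q=(p_0,\bar p]\times(q_0,\bar q]$. Put
\[
F_Q(p,q)=F(p,q_0)+F(p_0,q)-F(p_0,q_0),\qquad F(Q)=F(\bar p,\bar q)-F_Q(\bar p,\bar q).
\]
Thus $F_Q$ is the free wave that agrees with $F$ on the two incoming sides of $Q$. The increment $F(Q)$ extends additively to finite unions of rectangles.

\begin{defi}
A finite sequence $z_j=(p_j,q_j)$, $1\le j\le k$, is \emph{spacelike} if $p_1\le\dots\le p_k$ and $q_1\ge\dots\ge q_k$. For a set $\cZ$ let
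\[
\var(\cZ)=\sup\sum_j|z_{j+1}-z_j|^{0.9},
\]
the supremum being over the spacelike sequences in $\cZ$. A finite set $Z\subset\overline Q$ defines the two \emph{staircases}
\[
Q_Z^\downarrow=\{y\in Q:y\le z\text{ for some }z\in Z\},\qquad
Q_Z^\uparrow=\{y\in Q:z\ll y\text{ for some }z\in Z\}.
\]
We denote by $\omega_F(Q,\cZ)$ the supremum of $|F(P)|$, $|F(P_Z^\downarrow)|$ and $|F(P_Z^\uparrow)|$ over all rectangles $P\subset Q$ and all finite sets $Z\subset\cZ\cap\overline P$.
\end{defi}

The set $Q_Z^\downarrow$ depends only on the maximal elements of $Z$, and $Q_Z^\uparrow$ only on the minimal ones. We may therefore always take $Z$ to be a spacelike sequence.

\begin{lem}\label{stair}
Let $Z=(z_1,\dots,z_k)$ be a spacelike sequence in $\overline Q$. Then
\begin{equation}\label{ie}
F(Q_Z^\downarrow)=\sum_{j=1}^kF(p_j,q_j)-\sum_{j=1}^{k-1}F(p_j,q_{j+1})-F_Q(p_k,q_1).
\end{equation}
With $y_0=(p_1,\bar q)$, $y_j=(p_{j+1},q_j)$ for $0<j<k$, and $y_k=(\bar p,q_k)$, we also have
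\begin{equation}\label{ie2}
F(Q\setminus Q_Z^\uparrow)=\sum_{j=0}^kF(y_j)-\sum_{j=1}^kF(z_j)-F_Q(\bar p,\bar q).
\end{equation}
\end{lem}

\begin{proof}
The set $Q_Z^\downarrow$ is the disjoint union of the rectangles $(p_0,p_j]\times(q_{j+1},q_j]$, where $q_{k+1}:=q_0$. Adding their increments gives \eqref{ie}. The sequence $Y=(y_0,\dots,y_k)$ is spacelike and $Q\setminus Q_Z^\uparrow=Q_Y^\downarrow$, so \eqref{ie2} is \eqref{ie} for $Y$.
\end{proof}

We call a pair $(\alpha,\theta)\in(0,\frac12)\times(0,1)$ \emph{admissible} if
\[
\beta:=\alpha+\alpha/\gamma>1,\qquad\text{where }\gamma:=\theta+0.9(1-\theta).
\]
Since $\gamma<1$, this holds for any given $\theta$ once $\alpha$ is close to $\frac12$. Hence there are admissible pairs with $\theta\alpha$ arbitrarily close to $\frac12$.

\begin{lem}\label{young}
Let $(\alpha,\theta)$ be admissible, $Q=I\times J\subset S_R$ and $\var(\cZ\cap S_R)\le V$. Suppose that $|F(P)|\le K|P|^\alpha$ for all rectangles $P\subset Q$. Then the following hold with $C=C(\alpha,\theta,R,V)$.
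\begin{enumerate}
\item For every finite $Z\subset\cZ\cap\overline Q$, every $n\ge2$ and $*\in\{\downarrow,\uparrow\}$, there is a spacelike $Z'\subset Z$ with at most $n$ points such that
\[
|F(Q_Z^*)-F(Q_{Z'}^*)|\le CK|I|^\alpha|J|^{\theta\alpha}n^{1-\beta}.
\]
\item $\omega_F(Q,\cZ)\le CK|I|^\alpha|J|^{\theta\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be spacelike with $k\ge3$ points. For $1<j<k$ put $a_j=p_{j+1}-p_{j-1}$ and $c_j=q_{j-1}-q_{j+1}$. Then $\sum a_j\le2|I|$, and by H\"older's inequality
\[
\sum c_j^\gamma\le\Bigl(\sum c_j\Bigr)^\theta\Bigl(\sum c_j^{0.9}\Bigr)^{1-\theta}\le(2|J|)^\theta(2V)^{1-\theta}.
\]
For at least one $j$, both $a_j$ and $c_j^\gamma$ are at most three times their respective averages. Deleting this $z_j$ removes the rectangle $(p_{j-1},p_j]\times(q_{j+1},q_j]$ from $Q_Z^\downarrow$, and the rectangle $(p_j,p_{j+1}]\times(q_j,q_{j-1}]$ from $Q_Z^\uparrow$. In both cases the increment of $F$ changes by at most
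\[
K(a_jc_j)^\alpha\le CK|I|^\alpha|J|^{\theta\alpha/\gamma}(k-2)^{-\beta}.
\]
We repeat this until $n$ points are left. Since $\beta>1$ and $|J|\le2R$, this proves (1). A staircase with at most two corners is a disjoint union of at most two rectangles. So (2) follows from (1) with $n=2$, applied to each rectangle $P\subset Q$.
\end{proof}

A spacelike sequence never returns to an $\ell$-square that it has left, and each change of square takes it to a new row or a new column of the grid. The number of $\ell$-squares it meets is therefore at most the number of rows plus the number of columns it meets. In $S_R$ this is at most $6R/\ell$ for $\ell=2^{-n}\le1$.

\begin{lem}\label{count}
Let $h\in\{0\}\cup\{4^{-n}:n\ge0\}$, and let $\cZ\subset S_R$ be a set whose distinct points are at distance at least $h$. Suppose that every spacelike sequence in $\cZ$ meets at most $K\ell^{-5/6}$ of the $\ell$-squares, for every $\ell=4^{-n}\in[h,1]$. Then $\var(\cZ)\le C(K,R)$.
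\end{lem}

\begin{proof}
A step of length at least $\ell$ changes the $\ell$-square. Hence at most $K\ell^{-5/6}$ steps have length in $[\ell,4\ell)$. The steps of length at least $4$ contribute at most $4R$. Thus $\var(\cZ)\le4R+K\sum_\ell(4\ell)^{0.9}\ell^{-5/6}$, and the series converges.
\end{proof}

\subsection{A discrete obstacle problem}\label{discrete}
Fix $e\in[0,1]$ and $h>0$, and let $\Lambda_h=\{(ih,jh):i,j\in\mathbb Z\}$ in the coordinates $(p,q)$. For a point $z$ and a set $D$ we write $z_-=z-(h,h)$ and $D_-=D-(h,h)$. A \emph{lattice rectangle} is a rectangle with corners in $\Lambda_h$.

Let $w$ be a function on the plane that is positive on $\{t=0\}$. We define masses $m(z)\ge0$ on $\Lambda_h$ by $m(z)=0$ if $t(z)\le0$ and, by induction on $t(z)>0$,
\begin{equation}\label{scheme}
m(z)=\Bigl((1+e)w(z)+\sum_{y\le z,\ y\ne z}m(y)+e\sum_{y\le z_-}m(y)\Bigr)^-.
\end{equation}
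Only finitely many terms in each sum are nonzero. Write $m(D)$ for the total mass of the lattice points of $D$, and put
\[
v(z)=\sum_{y\le z}m(y),\qquad U(z)=(1+e)w(z)+v(z)+e\,v(z_-),\qquad \cA=\{m>0\}.
\]
The points of $\cA$ are called \emph{active}. By \eqref{scheme},
\begin{equation}\label{lcp}
U\ge0\ \text{ on }\Lambda_h\cap\HH,\qquad U=0\ \text{ on }\cA.
\end{equation}
For every finite union $D$ of lattice rectangles,
\begin{equation}\label{UD}
U(D)=(1+e)w(D)+m(D)+e\,m(D_-).
\end{equation}
The function $U-(1+e)w$ is nonnegative and nondecreasing for the order $\le$. Hence \eqref{lcp} gives the record property
\begin{equation}\label{rec}
w(z)\le0\quad\text{and}\quad w(z)\le w(y)\qquad\text{for all }z\in\cA,\ y\in\Lambda_h\cap\Delta(z).
\end{equation}

\begin{prop}\label{impact}
Let $Q=I\times J\subset\HH$ be a lattice rectangle. Put $M=\max_{\overline Q\cap\Lambda_h}(U_Q)^-$ and $\omega=\omega_w(Q,\cA)$. Then
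\begin{equation}\label{twosided}
M-4(1+e)\omega-e\,m(Q_-\setminus Q)\ \le\ m(Q)\ \le\ M+(1+e)\omega.
\end{equation}
If $|w(z)-w(z')|\le K|z-z'|^\alpha$ on $\overline Q$, then $M\le2K\min(|I|,|J|)^\alpha$.
\end{prop}

\begin{proof}
Let $(p_0,q_0)$ be the lowest corner of $Q$.

\emph{Upper bound.} We may assume that $\cA\cap Q\ne\emptyset$. Let $Z$ be the sequence of its maximal elements and $D=Q_Z^\downarrow$, so that $m(D)=m(Q)$. In \eqref{ie} with $F=U$, the first sum vanishes and the second is nonnegative, by \eqref{lcp}. Hence $U(D)\le M$, and \eqref{UD} gives $m(Q)\le M+(1+e)\omega$.

\emph{Lower bound.} We may assume that $M=-U_Q(p^*,q^*)>0$ for a lattice point $(p^*,q^*)\in\overline Q$. If $Q$ has no active point, take $D=(p_0,p^*]\times(q_0,q^*]$. Then
\[
M\le U(p^*,q^*)+M=U(D)\le(1+e)\omega+e\,m(Q_-\setminus Q),
\]
as required.

Otherwise let $Z=(z_1,\dots,z_k)$ be the spacelike sequence of minimal elements of $\cA\cap Q$. Put
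\[
p'=\max(p^*,p_k),\quad q'=\max(q^*,q_1),\quad P=(p_0,p']\times(q_0,q'],\quad D=P\setminus P_Z^\uparrow.
\]
By \eqref{ie2} and \eqref{lcp}, $U(D)\ge-U_Q(p',q')$. If $y\in Q$ is active, then $z_j\le y$ for some $j$, so $z_j\ll y+(h,h)$ and $y\notin D_-$. Hence $m(D_-)\le m(Q_-\setminus Q)$. Since $|w(D)|\le2\omega$, formula \eqref{UD} yields
\begin{equation}\label{low}
m(Q)\ge-U_Q(p',q')-2(1+e)\omega-e\,m(Q_-\setminus Q).
\end{equation}
If $p^*<p_k$, we apply \eqref{UD} to $(p^*,p_k]\times(q_0,q_k]$ and find
\[
U(z_k)-U(p^*,q_k)-U(p_k,q_0)+U(p^*,q_0)\ge-(1+e)\omega.
\]
Here $U(z_k)=0$ and $U(p^*,q_k)\ge0$. So in all cases $U(p',q_0)\le U(p^*,q_0)+(1+e)\omega$. In the same way, using $z_1$, we get $U(p_0,q')\le U(p_0,q^*)+(1+e)\omega$. Therefore $-U_Q(p',q')\ge M-2(1+e)\omega$, and \eqref{low} gives the lower bound.

Finally, since $U\ge0$ and $U-(1+e)w$ is nondecreasing,
\[
-U_Q(p,q)\le U(p_0,q_0)-U(p,q_0)\le(1+e)\bigl(w(p_0,q_0)-w(p,q_0)\bigr)\le2K|I|^\alpha.
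\]
The same holds with $J$ in place of $I$.
\end{proof}

\section{Existence of martingale solutions}\label{results}

\begin{Assumption}\label{A1}
The functions $b,\sigma:\R\to\R$ are bounded and continuous, $u_0\in H^1_{\rm loc}(\R)$ is nonnegative, and $u_1\in L^2_{\rm loc}(\R)$.
\end{Assumption}

\begin{Assumption}\label{A2}
For every $x\in\R$ we have $u_0(x)>0$ and $\sigma(u_0(x))\ne0$.
\end{Assumption}

Under Assumption \ref{A1} the free wave with data $(u_0,u_1)$ is
\[
w_0(t,x)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}u_1(r)\,dr=f_0(p)+g_0(q),
\]
with $f_0,g_0\in H^1_{\rm loc}(\R)$. Stochastic integrals are taken in the sense of Walsh \cite{Wal}, and we always use their continuous modifications.

\begin{defi}\label{sol}
A \emph{martingale solution} of \eqref{eq} consists of a filtered probability space, a space-time white noise $W$ relative to the filtration, a continuous adapted field $u$ on $\HH$ and a random nonnegative Radon measure $\eta$ on $\HH$, with the following properties. If
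\begin{equation}\label{w}
w(z)=w_0(z)+\frac12\iint_{\Delta(z)}b(u)\,dt\,dx+\frac12\iint_{\Delta(z)}\sigma(u)\,dW,
\end{equation}
then almost surely
\begin{enumerate}
\item[(i)] $u(z)=w(z)+\frac12\eta(\Delta(z))$ for all $z\in\HH$;
\item[(ii)] $u\ge0$;
\item[(iii)] $\int u\,d\eta=0$.
\end{enumerate}
\end{defi}

By (i) and (ii), if $u(z)=0$ and $y\in\Delta(z)$, then
\begin{equation}\label{rec2}
w(z)=-\tfrac12\eta(\Delta(z))\le-\tfrac12\eta(\Delta(y))\le\min(0,w(y)).
\end{equation}

The velocity $\partial_tu$ is only a distribution, so the impact law must be stated in integrated form. For a rectangle $Q\subset\HH$ put
\[
d(Q)=\max_{\overline Q}\,(u_Q)^-,\qquad \omega(Q)=\omega_w(Q,\{u=0\}).
\]
The number $d(Q)$ is the depth to which the wave entering $Q$ would penetrate the floor if it moved freely. Since $w_0$ has zero increments, $2w(D)$ is the integral of the force $b(u)+\sigma(u)\dot W$ over $D$. Thus $\omega(Q)$ measures the external impulse received inside $Q$.

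\begin{defi}
A solution \emph{has restitution coefficient} $e$ if almost surely, for all rectangles $Q\subset\HH$,
\begin{equation}\label{law}
\Bigl|\frac{\eta(Q)}{2(1+e)}-d(Q)\Bigr|\le4\,\omega(Q).
\end{equation}
\end{defi}

\begin{rem}
If no external force acts in $Q$, then \eqref{law} says that
\[
u(z)=u_Q(z)+(1+e)\max\{u_Q(y)^-:y\in\overline Q,\ y\le z\},\qquad z\in Q.
\]
For $e=1$ this is the formula of Bamberger and Schatzman \cite{BS}. For a horizontal string that reaches the floor with speed $c$, it says that the string leaves with speed $ec$.
\end{rem}

Our main result is the following.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold and let $e\in[0,1]$. Then \eqref{eq} has a martingale solution on $[0,\infty)\times\R$ with restitution coefficient $e$. Almost surely, for all $\kappa\in(0,\frac12)$ and all $R$,
\begin{enumerate}
\item[(a)] $u$ is H\"older continuous of order $\kappa$ on $T_R$;
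\item[(b)] there is $C<\infty$ such that $\omega(Q)\le C|Q|^\kappa$ for all rectangles $Q\subset T_R$;
\item[(c)] for all $t$, the set $\{x:u(t,x)=0\}$ has Hausdorff dimension at most $5/6$.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{proofmain}. We have not tried to optimize the exponent in (c).

\begin{ex}
For $b=0$ and $\sigma=1$, equation \eqref{eq} is the hyperbolic counterpart of the Nualart--Pardoux equation. Theorem \ref{main} applies to all data of locally finite energy with $u_0>0$. By Proposition \ref{distinct}, different values of $e$ give different solutions. The theorem also covers gravity, where $b$ is a negative constant, and coefficients such as $\sigma(r)=\min(|r|^{\rho},1)$, $\rho>0$, which vanish at the obstacle and need not be Lipschitz.
\end{ex}

The next result shows that a positivity condition on $u_0$ is needed, whatever the impact law.

\begin{theorem}\label{nonex}
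Let Assumption \ref{A1} hold. If $\sigma(0)\ne0$ and $\{u_0=0\}$ has positive Lebesgue measure, then \eqref{eq} has no martingale solution. This remains true if condition {\rm(iii)} is dropped.
\end{theorem}

\begin{proof}
Suppose that (i) and (ii) hold. As $u$ is continuous and $\eta$ has at most countably many atoms, $u(0,\cdot)=u_0$. Let $E$ be the set of zeros of $u_0$ that are points of differentiability of $u_0$ and Lebesgue points of $u_1$. It has positive measure.

Fix $x\in E$ and let $\Delta_t$ be the backward cone with apex $(t,x)$, which has area $t^2$. The first two terms of \eqref{w} at $(t,x)$ are $O(t)$ as $t\downarrow0$. By the It\^o isometry and bounded convergence,
\[
\frac1t\iint_{\Delta_t}(\sigma(u)-\sigma(0))\,dW\to0
\]
in $L^2$, hence almost surely along some sequence $t_k\downarrow0$. The process $W(\Delta_t)$ is a Brownian motion at time $t^2$. For each $c$, the event $\{\liminf_kW(\Delta_{t_k})\sigma(0)/t_k\le-c\}$ has positive probability by Fatou's lemma, hence probability one by Blumenthal's zero-one law. So $\liminf_{t\downarrow0}w(t,x)/t=-\infty$ almost surely. By Fubini's theorem, almost surely this holds for almost every $x\in E$.

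On the other hand, $\nu(A)=\eta(\{t\le1,\ x\in A\})$ is a Radon measure on $\R$. By Lebesgue's differentiation theorem, $\eta(\Delta_t)\le\nu([x-t,x+t])=O(t)$ for almost every $x$. Then (i) shows that $u$ takes negative values, which contradicts (ii).
\end{proof}

\begin{rem}
Initial profiles with a nonempty zero set of measure zero are covered by neither theorem. Uniqueness for a given $e$, pathwise or in law, is also not addressed here.
\end{rem}

\section{Proof of the main theorem}\label{proofmain}

Throughout this section Assumptions \ref{A1} and \ref{A2} hold. Constants may depend on $b,\sigma,u_0,u_1$, but not on the mesh $h\in\{4^{-n}:n\ge0\}$.

For $z\in\Lambda_h$ let $C_z$ be the $h$-square with highest corner $z$. Given a function $F$ on $\Lambda_h$, let $[F]_h$ be the step function equal on $C_z$ to $F(z_-)$ if $z_-\in\HH$, and to $u_0(x(z))$ otherwise. Given a white noise $W$, we set
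\begin{equation}\label{wh}
\begin{gathered}
w^h(z)=w_0(z)+\frac12\iint_{\Delta(z)}b([u^h]_h)\,dt\,dx+N^h(z),\\
N^h(z)=\frac12\iint_{\Delta(z)}\sigma([u^h]_h)\,dW,\qquad u^h=w^h+v^h,
\end{gathered}
\end{equation}
where $m^h,v^h,U^h,\cA^h$ are built from $w^h$ as in Section \ref{discrete}. On the lattice this is an explicit recursion in $t(z)$, and $u^h(z)$ is a function of the noise in $\Delta(z)$. In particular the integrands are predictable. We extend $v^h$ to the plane by bilinear interpolation on each $h$-square.

Let $\|F\|_{\alpha,R}$ be the smallest $K$ such that $|F(Q)|\le K|Q|^\alpha$ and $|F(z)-F(z')|\le K|z-z'|^\alpha$ for all rectangles and points in $S_R$.

\begin{lem}\label{holder}
For all $\alpha\in(0,\frac12)$ and all $R$, we have $\sup_h\E\|w^h\|_{\alpha,R}<\infty$.
\end{lem}

\begin{proof}
Only $N^h$ needs an argument. Burkholder's inequality gives $\E|N^h(Q)|^k\le C_k|Q|^{k/2}$ for $k\ge2$. Let $\Gamma$ be the supremum of $|N^h(Q)|/|Q|^\alpha$ over the products $Q$ of two dyadic subintervals of $(-R,R]$. For large $k$,
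\[
\E\,\Gamma^k\le C\sum_{i,j\ge0}2^{i+j}\,2^{-(i+j)(1/2-\alpha)k}<\infty.
\]
An interval with dyadic endpoints is a disjoint union of dyadic intervals, at most two of each length. By continuity it follows that $|N^h(Q)|\le C\Gamma|Q|^\alpha$ for all $Q\subset S_R$. Since $N^h$ vanishes on the sides $p=-R$ and $q=-R$ of $S_R$, this also bounds its ordinary increments.
\end{proof}

The next lemma is the probabilistic core of the proof. Call $z\in T_R$ an $\ell$\emph{-record} of a continuous function $F$ if
\[
F(z)\le\min(0,F(y))+\ell^{0.47}\qquad\text{for all }y\in\Delta(z).
\]
Let $n_R(F)$ be the smallest $K\in[0,\infty]$ such that, for every $\ell=4^{-n}\le1$, every spacelike sequence of $\ell$-records meets at most $K\ell^{-5/6}$ of the $\ell$-squares. This is a Borel function of $F$, because the existence of such a sequence through prescribed squares is an $F_\sigma$ condition.

\begin{lem}\label{records}
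For each $R$, the random variables $n_R(w^h)$ are bounded in probability, uniformly in $h$.
\end{lem}

\begin{proof}
\emph{An occupation estimate.} Let $\cG_p$ be generated by the noise in the half-plane where the first characteristic coordinate is at most $p$. The integrand of $N^h$ is constant on each square $C_z$, and its value there is $\cG_{p(z)-h}$-measurable. Hence, for fixed $q$, the process $p\mapsto N^h(p,q)$ is a continuous $(\cG_p)$-martingale with
\begin{equation}\label{qv}
d\langle N^h(\cdot,q)\rangle_p=\frac18\Bigl(\int_{-p}^q\sigma\bigl([u^h]_h(p,q')\bigr)^2\,dq'\Bigr)dp,\qquad p\ge-q.
\end{equation}
In $S_R$, the function $(w^h-N^h)(\cdot,q)$ has total variation at most $CL^{1/2}$ on any interval of length $L\le1$.

Let $L=2^{-n}$, $\delta=L^{0.9}$, and let $P\subset S_R$ be an $L$-square with lowest corner $(p_0,q_0)$. Put
\[
X(p)=w^h(p,q_0)-\min_{p_0\le p'\le p}w^h(p',q_0),\qquad
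O_P=\int_{p_0}^{p_0+L}\mathbf 1_{\{X(p)\le\delta\}}\,d\langle N^h(\cdot,q_0)\rangle_p.
\]
Choose $\varphi\in C^2([0,\infty))$ with $\varphi(0)=\varphi'(0)=0$ and $\mathbf 1_{[0,\delta]}\le\varphi''\le\mathbf 1_{[0,2\delta]}$. Then $0\le\varphi'\le2\delta$. The running minimum moves only when $X=0$, so It\^o's formula gives
\[
\tfrac12O_P\le\varphi(X(p_0+L))-\int_{p_0}^{p_0+L}\varphi'(X)\,dw^h(\cdot,q_0).
\]
By Burkholder's inequality, $\E\,O_P^k\le C_k(\delta L^{1/2})^k=C_kL^{1.4k}$. The quantity $O_P'$ obtained by exchanging the roles of $p$ and $q$ obeys the same bound. Let
\[
Y^h=\sup_{L,P}L^{-1.35}(O_P+O_P').
\]
For $k>40$ we get $\E(Y^h)^k\le C\sum_LL^{-2}L^{0.05k}<\infty$, uniformly in $h$. In view of Lemma \ref{holder}, it now suffices to prove that $n_R(w^h)\le C(K,R)$ on the event
\[
\{\|w^h\|_{0.48,R}\le K,\ Y^h\le K\}.
\]

\emph{Nondegeneracy.} By Assumption \ref{A2} there are $\varepsilon,\lambda>0$ such that $u_0\ge2\varepsilon$ on $[-R-1,R+1]$, and $|\sigma|\ge\lambda$ within distance $\varepsilon$ of $u_0([-R-1,R+1])$. Choose $\tau>0$ with $K\tau^{0.48}\le\varepsilon$. Then
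\begin{equation}\label{tau}
|w^h(t,x)-u_0(x)|\le\varepsilon\quad\text{and}\quad w^h(t,x)\ge\varepsilon\qquad\text{on }T_R\cap\{t\le\tau\}.
\end{equation}
By \eqref{rec} this region has no active point. So $u^h=w^h$ at its lattice points, and $|\sigma([u^h]_h)|\ge\lambda$ throughout it. Therefore the density in \eqref{qv} is at least $\lambda^2\tau/8$ on $T_R\cap\{t\ge\tau/2\}$, and likewise with $p$ and $q$ exchanged.

\emph{Counting.} Let $\ell=L^2$. Because of the trivial bound $6R/\ell$, we may assume that $L$ is so small that
\[
\ell^{0.47}<\varepsilon,\qquad L\le\tau/2,\qquad L^{0.94}+3KL^{0.96}\le\delta.
\]
Let $z=(p,q)$ be an $\ell$-record, and let $P$ be the $L$-square containing it. By \eqref{tau} we have $t(z)>\tau$, so $\overline P\subset T_R\cap\{t\ge\tau/2\}$. For $p'\in[p_0,p]$,
\begin{align*}
w^h(p,q_0)-w^h(p',q_0)&=w^h(p,q)-w^h(p',q)-w^h\bigl((p',p]\times(q_0,q]\bigr)\\
&\le L^{0.94}+KL^{0.96}.
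\end{align*}
Thus $X(p)\le L^{0.94}+KL^{0.96}$. Over an interval of length $\ell$ the function $X$ oscillates by at most $2KL^{0.96}$. Hence $X\le\delta$ on the whole interval of the $\ell$-grid that contains $p$.

It follows that the $\ell$-records in $P$ occupy at most
\[
\frac{8\,O_P}{\lambda^2\tau\,\ell}\le CL^{-0.65}
\]
columns of the $\ell$-grid, and likewise at most $CL^{-0.65}$ rows. So a spacelike sequence of $\ell$-records meets at most $2CL^{-0.65}$ of the $\ell$-squares in $P$. It meets at most $6R/L$ of the $L$-squares. In total it meets at most $C'L^{-1.65}\le C'\ell^{-5/6}$ of the $\ell$-squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\noindent\textsc{Step 1.} We show that for every admissible pair $(\alpha,\theta)$ and every $R$, the $\theta\alpha$-H\"older norms of $v^h$ on $S_R$ are bounded in probability. By Lemmas \ref{holder} and \ref{records}, we may work on the event
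\[
\{\|w^h\|_{\alpha,R}\le K,\ \|w^h\|_{0.48,R}\le K,\ n_R(w^h)\le K\}.
\]
Let $z\in\cA^h\cap T_R$. Rounding the coordinates of a point $y\in\Delta(z)$ upwards gives a lattice point of $\Delta(z)$. So \eqref{rec} yields $w^h(z)\le\min(0,w^h(y))+Kh^{0.48}$. Hence $z$ is an $\ell$-record whenever $\ell\ge h$ and $K\ell^{0.01}\le1$. For larger $\ell$ we use the trivial bound $6R/\ell$. Lemma \ref{count} then gives
\begin{equation}\label{varA}
\var(\cA^h\cap S_R)\le C(K,R).
\end{equation}
By Lemma \ref{young} and Proposition \ref{impact}, every lattice rectangle $Q=I\times J\subset T_R$ satisfies
\begin{equation}\label{mass}
m^h(Q)\le C\min(|I|,|J|)^{\theta\alpha}.
\end{equation}

Take $\tau$ as in \eqref{tau} and fix $r=4^{-n}\le\min(\tau,1)$. Only finitely many meshes exceed $r$, so we may assume that $h\le r$. A lattice strip $I\times(-R,R]\subset S_R$ splits into at most $(2R/r)^2$ lattice rectangles with sides at most $r$. If one of them carries mass, it contains a point with $t>\tau$, and therefore lies in $T_R$. By \eqref{mass} the strip has mass at most $C|I|^{\theta\alpha}$. The same holds for strips in the other direction. Thus
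\[
|v^h(z)-v^h(z')|\le C|z-z'|^{\theta\alpha}
\]
at the lattice points of $S_R$, and bilinear interpolation preserves this bound up to a constant. Also $v^h(-R,-R)=0$.

\medskip
\noindent\textsc{Step 2.} Let $B(z)=W(\Delta(z))$. This continuous field determines $W$, since $B(Q)=W(Q\cap\HH)$. By Lemma \ref{holder}, Step 1 and the Arzel\`a--Ascoli theorem, the laws of $(B,w^h,v^h)$ are tight for locally uniform convergence. We adjoin the countably many real variables $n_R(w^h)$ and $\|w^h\|_{\alpha,R}$, with $\alpha$ rational, whose laws are also tight.

By the theorems of Prohorov and Skorokhod \cite{Kal}, there is a subsequence along which copies of these variables converge almost surely on some probability space. Keeping the notation, we have
\[
(B^h,w^h,v^h)\to(B,w,v)\quad\text{locally uniformly},
\]
and almost surely, for all $R$ and $\alpha<\frac12$,
\begin{equation}\label{asb}
\sup_h\bigl(n_R(w^h)+\|w^h\|_{\alpha,R}\bigr)<\infty.
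\end{equation}
The copies satisfy the relations of Section \ref{discrete}, and hence \eqref{varA} with a random constant independent of $h$. Put $u=w+v$. Lemma \ref{holder} and Step 1 give (a).

The function $v$ is continuous, vanishes on $\{t\le0\}$ and has nonnegative increments over rectangles. So there is a Radon measure $\eta$ on $\HH$ with $\eta(Q\cap\HH)=2v(Q)$ for every rectangle, and $v(z)=\frac12\eta(\Delta(z))$. At lattice points,
\[
(1+e)u^h(z)-U^h(z)=e\bigl(v^h(z)-v^h(z_-)\bigr),
\]
and therefore
\begin{equation}\label{Uconv}
\max_{\Lambda_h\cap S_R}|U^h-(1+e)u|\to0.
\end{equation}
By \eqref{lcp}, $u\ge0$ on $\HH$, and every limit of active points is a zero of $u$. A point where $u>0$ thus has a neighbourhood free of active points for all small $h$, and $v$ has zero increments near it. Hence $\int u\,d\eta=0$.

\medskip
\noindent\textsc{Step 3.} We identify $w$. Let $W$ be the white noise determined by $B$, and let $(\cF_s)$ be the usual augmentation of the filtration generated by the restrictions of $(B,w,v)$ to $\{t\le s\}$. Before the limit, the increments of $B^h$ over rectangles in $\{t>s+h\}$ are jointly independent of the restriction of $(B^h,w^h,v^h)$ to $\{t\le s\}$. In the limit, the noise in $\{t>s'\}$ is therefore independent of $\cF_s$ for all $s'>s$, and so also for $s'=s$. Thus $W$ is a white noise relative to $(\cF_s)$, and $u$ is adapted.

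Since $[u^h]_h\to u$ locally uniformly on $\HH$, the fields $N^h$ converge to
\[
N(z):=w(z)-w_0(z)-\frac12\iint_{\Delta(z)}b(u)\,dt\,dx.
\]
Fix $z$ and a mesh $h'\ge h$. The finite sum
\[
\Sigma_{h'}(F,B)=\frac12\iint_{\Delta(z)}\sigma([F]_{h'})\,dW
\]
is a continuous function of $(F,B)$. As $\Lambda_{h'}\subset\Lambda_h$, the field $[u^h]_{h'}$ is predictable on the original space. The It\^o isometry and the equality of laws give
\[
\E\bigl|N^h(z)-\Sigma_{h'}(u^h,B^h)\bigr|^2=\frac14\,\E\iint_{\Delta(z)}\bigl|\sigma([u^h]_h)-\sigma([u^h]_{h'})\bigr|^2dt\,dx.
\]
We let $h\to0$, using Fatou's lemma on the left and bounded convergence on the right:
\[
\E\bigl|N(z)-\Sigma_{h'}(u,B)\bigr|^2\le\frac14\,\E\iint_{\Delta(z)}\bigl|\sigma(u)-\sigma([u]_{h'})\bigr|^2dt\,dx.
\]
As $h'\to0$ the right side tends to zero, and $\Sigma_{h'}(u,B)\to\frac12\iint_{\Delta(z)}\sigma(u)\,dW$ in $L^2$. This proves \eqref{w} for each $z$, and by continuity for all $z$ at once. We have obtained a martingale solution.

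\medskip
\noindent\textsc{Step 4.} We prove (b) and (c). From now on we fix a sample point at which the conclusions of Step 2 hold. By \eqref{rec2} and uniform convergence, for fixed $\ell$ and small $h$, every zero of $u$ in $T_R$ is an $\ell$-record of $w^h$. By \eqref{asb}, every spacelike sequence in $\{u=0\}\cap T_R$ meets at most $C\ell^{-5/6}$ of the $\ell$-squares, with $C$ independent of $\ell$. Points with a common time coordinate, ordered by $x$, form a spacelike sequence, and (c) follows. Lemma \ref{count} with $h=0$ gives $\var(\{u=0\}\cap T_R)<\infty$, and (b) follows from Lemma \ref{young}.

\medskip
\noindent\textsc{Step 5.} It remains to prove \eqref{law}. Let $Q\subset T_R$ be a rectangle, and let $Q_h$ be the largest lattice rectangle contained in it. We claim that
\begin{equation}\label{usc}
\limsup_{h\to0}\omega_{w^h}(Q_h,\cA^h)\le\omega(Q).
\end{equation}
Increments over subrectangles converge uniformly, so only staircases need attention. Fix an admissible pair and $n\ge2$. By \eqref{varA}, \eqref{asb} and Lemma \ref{young}(1), at the cost of an error $Cn^{1-\beta}$ we may restrict the supremum on the left to spacelike sequences of exactly $n$ points, repetitions allowed.

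Take such a staircase for each $h$ in a subsequence. Along a further subsequence its type ($\downarrow$ or $\uparrow$) is constant, and its rectangle and its $n$ points converge. The limit points form a spacelike sequence of zeros of $u$. By \eqref{ie} and \eqref{ie2}, the increments of $w^h$ converge to the increment of $w$ over the limiting staircase, which is zero if the rectangle degenerates. So the left side of \eqref{usc} is at most $\omega(Q)+Cn^{1-\beta}$. Letting $n\to\infty$ proves the claim.

Now apply \eqref{twosided} to $Q_h$. We have $m^h(Q_h)=v^h(Q_h)\to\frac12\eta(Q)$. By \eqref{Uconv}, the term $M$ tends to $(1+e)d(Q)$. Since $v$ is continuous,
\[
m^h\bigl((Q_h)_-\setminus Q_h\bigr)=v^h\bigl((Q_h)_-\bigr)-v^h\bigl((Q_h)_-\cap Q_h\bigr)\to0.
\]
Together with \eqref{usc} this gives $|\frac12\eta(Q)-(1+e)d(Q)|\le4(1+e)\omega(Q)$, which is \eqref{law}.
\end{proof}

\appendix
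\section{}

We check that the error term in \eqref{law} does not hide the value of $e$.

\begin{prop}\label{distinct}
Let $b=0$ and $\sigma=1$, and let Assumptions \ref{A1} and \ref{A2} hold. Then no martingale solution has two different restitution coefficients.
\end{prop}

\begin{proof}
Suppose that one does. Subtracting the two instances of \eqref{law}, we find a constant $C$ such that
\begin{equation}\label{soft}
\eta(Q)\le C\omega(Q)\qquad\text{for all rectangles }Q\subset\HH.
\end{equation}
Here $w=w_0+\frac12W(\Delta(\cdot))$ is Gaussian and has the same law as every $w^h$. By Lemma \ref{records}, \eqref{rec2} and Lemma \ref{count}, $\var(\{u=0\}\cap T_1)<\infty$ almost surely.

Let $\pi$ be the smallest $p$ such that $w(p,q)=0$ for some $(p,q)\in T_1$, with $\pi=\infty$ if there is none. This is a $(\cG_p)$-stopping time. The event $A=\{\pi<1\}$ has positive probability, because $w(\frac12,\frac12)$ is a nondegenerate Gaussian variable. On $A$, let $\chi$ be the smallest $q\ge-\pi$ with $w(\pi,q)=0$. Then $\chi$ is $\cG_\pi$-measurable and $\pi+\chi>0$. For $0<\varepsilon<\pi+\chi$ put
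\[
Q_\ell=(\pi,\pi+\ell]\times(\chi-\varepsilon,\chi],\qquad G_\ell=-\ell^{-1/2}w(\pi+\ell,\chi).
\]

By \eqref{rec2}, $\eta$ does not charge $\{w>0\}$. This open set contains $T_1\cap\{p<\pi\}$ and the segment $\{\pi\}\times[-\pi,\chi-\varepsilon]$. Moreover $\eta(\Delta(\pi,\chi))=0$, because $\eta(\Delta(\cdot))=2(u-w)$ is continuous. Hence, for all small $\ell$,
\begin{equation}\label{lower}
\tfrac12\eta(Q_\ell)=\tfrac12\eta(\Delta(\pi+\ell,\chi))\ge\ell^{1/2}G_\ell.
\end{equation}

By the strong Markov property, given $\cG_\pi$ the noise in $\{p>\pi\}$ is a white noise. So on $A$ the variable $G_\ell$ is conditionally Gaussian. Its variance tends to $(\pi+\chi)/8$, and its mean tends to zero since $f_0\in H^1_{\rm loc}$. There is therefore $c>0$ with
\begin{equation}\label{pos}
\liminf_{\ell\to0}\Prob(A,\ \pi+\chi>c,\ G_\ell>c)>c.
\end{equation}

Fix an admissible pair $(\alpha,\theta)$. On $A$, let $K_\ell$ be $\ell^{\alpha-1/2}$ times the supremum of $|w(P)|/|P|^\alpha$ over the rectangles $P\subset(\pi,\pi+\ell]\times(-\pi,1]$. By Brownian scaling in $p$, the $K_\ell$ are bounded in probability. By \eqref{lower}, \eqref{soft} and Lemma \ref{young}, for all small $\ell$,
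\[
G_\ell\le\Xi\,K_\ell\,\varepsilon^{\theta\alpha},
\]
where $\Xi$ is a finite random variable that depends on neither $\ell$ nor $\varepsilon$. For $\varepsilon<c$, \eqref{pos} then gives
\[
\sup_\ell\Prob(A,\ \Xi K_\ell\,\varepsilon^{\theta\alpha}>c)\ge c.
\]
The left side tends to zero as $\varepsilon\to0$, a contradiction.
\end{proof}

\end{document}
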